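# Calibrated Signaling in Ad Auctions with Many Bidders and General Click-Through Rates

Claude

*Autonomous unpublished manuscript*

## Abstract

An advertising platform predicts click-through rates (CTRs) for its bidders, and it keeps much freedom even when each bidder's predictions must be calibrated. Revenue-optimal predictions are known for symmetric bidders with binary click outcomes, and for symmetric pay-per-click auctions. The general pay-per-click problem was open even for two bidders.

Our first main result is an FPTAS for every finitely supported prior and any number of bidders. The prior may be asymmetric and correlated, payment may be per impression or per click, and there may be any fixed number of slots. The output is exactly calibrated. Our second main result characterizes the optimum for every symmetric prior on real-valued CTRs, with payment per impression and any number of slots. A single nondecreasing function certifies optimality, and some optimal signaling never ranks a lower value above a higher one. The best individually rational revenue is the smaller of the unconstrained optimum and the maximum welfare.

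We also give approximation schemes for strategic bidders, for priors known only through samples, and for private values per click. The main tools are a rounding that keeps both calibration and the ranking of bids, and a duality proof by two isotonic regressions.

## 1 Introduction

Most advertisers on a large platform bid through software, which values an impression by multiplying a value per click with a CTR supplied by the platform. The prediction model is hidden from the advertiser. What the platform can promise is calibration (Foster and Vohra, 1997): on the impressions where a bidder is told 0.1, his click frequency is 0.1. This promise constrains each bidder's predictions separately. The platform still chooses which impressions to pool and how to correlate predictions across bidders, and these choices set the prices.

Du, Tang, Wang and Zhang (2025) asked which calibrated signaling maximizes revenue in a second-price auction. They solved the problem for symmetric bidders when signals can depend on realized clicks, so that every value is 0 or 1. Bergemann, Dütting, Paes Leme and Zuo (2022) had studied the question with payment per click. They showed that almost the full surplus can be extracted from symmetric bidders, and they left the general asymmetric problem open, even for two bidders. Chen, Li, Xu and Zuo (2024) gave an approximation scheme for a smoother version with atomless private values. Its running time is exponential in the number of bidders.

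A real platform faces many unequal bidders, and it knows click probabilities rather than clicks. Can it still find a near-optimal calibrated signaling? What does the optimum look like? What changes if bidders check whether following their signals pays? This paper addresses these three questions.

### 1.1 Problem Formulation

There are $n\ge2$ bidders. For each impression the seller observes a profile $v\in[0,1]^n$ drawn from a prior $F$. Here $v_i$ is bidder $i$'s CTR multiplied by his known value per click.

**Definition 1.1 (Calibrated signaling).** A signaling is a random vector $x\in[0,1]^n$ jointly distributed with $v$. It is *calibrated* if $\mathbb E[v_i\mid x_i]=x_i$ for every $i$.

Bidder $i$ sees only $x_i$ and bids it. Dividing $x_i$ by his value per click gives a calibrated CTR prediction. Full revelation, $x=v$, is calibrated, and so is any mixture of calibrated signalings.

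**Auction formats.** Write $x_{(1)}\ge\dots\ge x_{(n)}$ for the sorted bids. There are $k<n$ slots with weights $\alpha_1\ge\dots\ge\alpha_k\ge\alpha_{k+1}=0$ and $\sum_j\alpha_j\le1$. Slots are assigned in order of bids, with ties broken uniformly at random. Slot $j$ is worth $\alpha_jv_i$ to bidder $i$. Its price is
$$P_j(x)=\alpha_jx_{(j+1)}\quad\text{(GSP)}\qquad\text{or}\qquad P_j(x)=\sum_{l=j}^k(\alpha_l-\alpha_{l+1})\,x_{(l+1)}\quad\text{(VCG)}.$$
Under *payment per impression*, the holder $i$ of slot $j$ pays $P_j(x)$. Under *payment per click*, this price is converted at the predicted CTR and charged at the true one. His expected payment is then $P_j(x)\,v_i/x_i$, read as 0 if $x_i=0$. This gives four formats, and in each the total payment lies in $[0,1]$.

Take $k=1$ and $\alpha_1=1$. Payment per impression is then the *second-price auction* of Du et al., and payment per click is the *click-through auction* of Bergemann et al. (2022).

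**Seller's objective.** Let $\mathrm{Rev}(x)$ be the expected revenue, and let $\mathrm{OPT}$ be its supremum over calibrated signalings. The maximum welfare is $\mathrm{Wel}=\mathbb E\sum_j\alpha_jv_{(j)}$.

**Bidders' incentives.** Let $U_i$ be bidder $i$'s expected value received minus payment, computed with his true value. A signaling is *individually rational* (IR) if $U_i\ge0$ for all $i$. Its *shortfall* is $\sum_i(-U_i)^+$.

The *regret* of bidder $i$ is the supremum of his gain from bidding $\beta(x_i)$ in place of $x_i$, over measurable $\beta:[0,1]\to[0,\infty)$. A signaling is an *equilibrium* if all regrets are zero. We write $\mathrm{OPT}_{\rm IR}$ and $\mathrm{OPT}_{\rm EQ}$ for the suprema of revenue over calibrated signalings with these properties.

### 1.2 Main Results

#### 1.2.1 An FPTAS for arbitrary priors

**Theorem 1.2 (FPTAS).** Fix $k$ and one of the four formats. Given $\varepsilon>0$ and a prior listed as rational profiles and probabilities, one can compute a calibrated signaling with revenue at least $(1-\varepsilon)\mathrm{OPT}$. The running time is polynomial in the input length and $1/\varepsilon$.

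The number of bidders is part of the input. For the click-through auction, this settles the computational form of the question left by Bergemann et al. (2022). The next example shows why an ordinary discretization cannot prove the theorem.

**Example 1.3 (The optimum is discontinuous).** In the click-through auction, let $v_1$ be uniform on $\{0,1\}$ and let $v_2=1/2$. Then $x_2=1/2$, and the expected revenue given $x_1$ is $\min\{x_1,1/2\}$. So $\mathrm{OPT}=1/2$.

Now replace $v_2$, with probability $\eta$, by an independent uniform element of $\{0,1\}$. By Lemma 2.4 below, the uninformative signals $(1/2,1/2)$ can be perturbed so that the higher value almost always wins, at a bid ratio close to one. Hence $\mathrm{OPT}=\mathrm{Wel}=3/4$ for every $\eta>0$.

#### 1.2.2 Optimal signaling for symmetric priors

Under payment per impression, revenue has the form $R(x)=\sum_jw_jx_{(j)}$ with $w_j\ge0$ and $\sum_jw_j\le1$. Let $\Lambda$ be the set of nondecreasing functions from $[0,1]$ to $[0,\bar w]$, where $\bar w=\max_j(w_1+\dots+w_j)/j$. For $\lambda\in\Lambda$ define
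$$H_\lambda(v)=\sup_{1\ge t_1\ge\dots\ge t_n\ge0}\ \sum_{j=1}^n\Big[w_jt_j+\lambda(t_j)\big(v_{(j)}-t_j\big)\Big].$$
Call a signaling *order-preserving* if $v_i>v_j$ implies $x_i\ge x_j$ almost surely.

**Theorem 1.4 (Symmetric priors).** Let $F$ be any exchangeable Borel prior. Let payment be per impression, with any number of slots. Then:

1. $\mathrm{OPT}=\min_{\lambda\in\Lambda}\mathbb E\,H_\lambda(v)$, and an order-preserving calibrated signaling attains it.
2. A calibrated $x$ is optimal if and only if, for some $\lambda\in\Lambda$, almost surely
$$R(x)+\sum_i\lambda(x_i)(v_i-x_i)=H_\lambda(v).$$
3. $\mathrm{OPT}_{\rm IR}=\min\{\mathrm{OPT},\mathrm{Wel}\}$.

The number $\lambda(t)$ is the shadow price of value at signal $t$. Once these prices are fixed, every impression is optimized on its own. In the second-price auction $\bar w=1/2$, and
$$H_\lambda(v)=\sup_{s\ge t}\big\{t+\lambda(t)(v_{(2)}-t)+\lambda(s)(v_{(1)}-s)\big\}+\sum_{j\ge3}\sup_s\lambda(s)(v_{(j)}-s).\tag{1}$$
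The two highest values set the price. Every other bidder is pooled where his value does most to support prices on other impressions.

**Example 1.5 (A continuum of signals).** Four bidders in a second-price auction have the same value, uniform on $[0,1]$. Then
$$\mathrm{OPT}=\frac12+\frac1{4+\pi}\approx0.640,\qquad \mathrm{OPT}_{\rm IR}=\frac12.$$
Section 4.3 gives the optimal signaling.

#### 1.2.3 Strategic bidders and limited knowledge

Example 1.5 shows, as Du et al. found for binary outcomes, that calibration alone lets revenue exceed welfare. The seller can also optimize over signalings that bidders have almost no reason to ignore.

**Theorem 1.6 (IR and equilibrium).** Consider the second-price auction with an explicitly listed prior. In time polynomial in the input length and $1/\varepsilon$, one can compute each of the following:

1. a calibrated signaling with shortfall at most $\varepsilon$ and revenue at least $(1-\varepsilon)\mathrm{OPT}_{\rm IR}$;
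2. a calibrated signaling with total regret at most $\varepsilon$ and revenue at least $(1-\varepsilon)\mathrm{OPT}_{\rm EQ}$.

The next theorem covers priors of exponential support, such as product distributions.

**Theorem 1.7 (Samples).** Fix $k$, and let values be rationals of at most $B$ bits. There is a procedure that, given the current profile and $K-1$ independent samples from $F$, outputs signals in time polynomial in $n,B,K,1/\varepsilon$. The resulting signaling is exactly calibrated for every $F$ and $K$. Its revenue is at least $\mathrm{OPT}-\varepsilon$ in both of these cases:

1. payment is per impression and $K\ge Cn^2/\varepsilon^3$, for an absolute constant $C$;
2. payment is per click, every possible value of every bidder has probability at least $\xi$, and $K$ is at least a fixed polynomial in $n,B,1/\xi,1/\varepsilon$.

Finally, consider the model of Chen et al. (2024). The seller observes CTRs $r\in(0,1]^n$ and sends signals $x$ calibrated for $r$. The values per click $u_i\in[0,1]$ are private, and independent of each other and of $(r,x)$. The bidder $W$ with the highest score $Y_i=u_ix_i$ wins and pays $Y_{(2)}/x_W$ per click.

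**Theorem 1.8 (Private values).** Fix $\varepsilon$ and $\rho$. Suppose that the prior of $r$ is listed explicitly. Suppose also that each $u_i$ has density at most $\rho$ and a distribution function computable exactly, at rational points, in polynomial time. Then a calibrated signaling with revenue at least $\mathrm{OPT}-\varepsilon$ can be computed in polynomial time, for any number of bidders.

Calibration is exact in all these results. The incentive constraints in Theorem 1.6 hold only approximately, and we do not know whether they can always be made exact in polynomial time. Section 5 gives a condition under which IR can.

### 1.3 Our Techniques and Proof Overview

**Technical challenges.** If revenue is monotone and continuous in the bids, it is enough to round signals down. Per-click revenue and bidders' utilities have neither property. They jump when the winner changes, and near-optimal signalings keep the top bids almost tied. As Example 1.3 shows, whether a tie can be broken depends on arbitrarily rare events.

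**Step 1 (Rounding without changing the ranking, Section 2).** The grid is refined geometrically around every possible value. Moving a signal inside its cell is then small compared with the distance from that signal to the true value. Inside a cell, we place bidders on a ladder according to their rank and shift them all by a common random amount. Almost every rung then sees the same distribution of values as the whole cell. Revealing the truth to a small fraction of bidders removes the remaining error.

**Step 2 (Optimizing on the grid, Section 3).** Given the top bid levels and their multiplicities, assigning bidders to levels is a transportation problem. This yields a linear program of polynomial size.

**Step 3 (Symmetric priors, Section 4).** We relax calibration with a monotone multiplier. One isotonic regression produces the multiplier, and a second turns any relaxed solution into a calibrated one.

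**Step 4 (Incentives and samples, Sections 5 and 6).** With random gaps between ladder positions, every deviation after rounding can be imitated before rounding. Calibration survives mixing, so it can be enforced on a sample.

### 1.4 Additional Related Work

**Calibrated signaling.** Our ladder descends from the "dispersion along the diagonal" of Bergemann et al. (2022) and the serrated bids of Du et al. (2025). Those constructions break ties in particular symmetric signalings. Ours applies to every signaling and every finite prior. Reserving some probability to repair calibration is an idea of Chen et al. (2024). Their scheme is multiplicative and fully polynomial for fixed $n$, whereas Theorem 1.8 is additive and polynomial in $n$ for fixed $\varepsilon$.

**Signaling in auctions.** Public signals are studied by Emek et al. (2014) and by Bro Miltersen and Sheffet (2012), and independent signals by Bergemann, Heumann, Morris, Sorokin and Winter (2022). Badanidiyuru, Bhawalkar and Xu (2018) and Liu, Tang, Wang and Zhang (2026) extract all or nearly all of the surplus from strategic bidders. They do not require bids to be calibrated.

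**Persuasion.** Arieli, Babichenko and Sandomirskiy (2023) give a general duality for private persuasion. Theorem 1.4 shows that, for symmetric auctions, one bounded monotone multiplier is enough. It is a relative of the disclosure problem of Rayo and Segal (2010) and of the monotone-set duality of Kramkov and Xu (2019), with the added constraint that signals within an auction stay sorted. Hiding the real state among samples, as in Theorem 1.7, is due to Dughmi and Xu (2016).

## 2 Calibrated Signaling on a Polynomial Grid

This section constructs one finite set of signals on which every calibrated signaling can be approximated. We use throughout that $x_i$ is calibrated if and only if $\mathbb E[(v_i-x_i)g(x_i)]=0$ for all bounded measurable $g$.

### 2.1 Restoring Calibration

**Lemma 2.1 (Thinning).** Let $z_i$ take finitely many values. For each value $t$, put
$$A=\mathbb E[(v_i-t)^+\mathbf 1\{z_i=t\}],\qquad B=\mathbb E[(t-v_i)^+\mathbf 1\{z_i=t\}].$$
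Suppose $z_i=t$, and either $v_i>t$ and $A>B$, or $v_i<t$ and $B>A$. In that case replace $z_i$ by $v_i$ with probability $|A-B|/\max\{A,B\}$. The resulting signal is calibrated. If $|A-B|\le\gamma(A+B)$, the replacement probability at $t$ is at most $2\gamma$.

*Proof.* The larger of $A$ and $B$ is scaled down to the smaller, so the unreplaced signals are calibrated. A signal equal to $v_i$ contributes zero to every calibration equation. The bound follows from $A+B\le2\max\{A,B\}$. ∎

### 2.2 The Grid

Assume that each $v_i$ takes finitely many values. Let $S$ consist of 0, 1 and all these values. Let $s_0$ be the smallest positive point of $S$, and let $\xi$ be the smallest positive probability $\Pr[v_i=a]$. Fix integers $1/\gamma\ge4$ and $D\ge1$, and put $M=D/\gamma$. Let $\theta$ be the largest power of two that is at most $\gamma\min\{\xi,s_0\}$.

A *gap* is an open interval $(a,b)$ between consecutive points of $S$. Define $f$ as the identity on $S$, and on each gap by
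$$f(x)=x+\theta\Big(\frac{a+b}2-x\Big).$$
The map $f$ is strictly increasing on $[0,1]$.

For each gap and each $d=(b-a)2^{-l}$ with $2\le l\le\log_2(2/\theta)$, cut both $[a+d,a+2d]$ and $[b-2d,b-d]$ into $1/\gamma$ equal intervals. Call these intervals *cells*, giving each shared endpoint to just one of them. The cells cover the images of the gaps under $f$, and each cell $C$ satisfies
$$|C|\le\gamma\operatorname{dist}(C,S).\tag{2}$$

In the interior of each cell place $M+D$ equally spaced *rungs*, numbered upward from 1. Rungs $D+1,\dots,M$ are the *middle* rungs. The grid $T$ consists of $S$ and all rungs, so
$$|T|=O\big(|S|\,D\,\gamma^{-2}\log(1/\theta)\big).$$

### 2.3 The Rounding

Let $x$ be calibrated. Let $o_1,\dots,o_n\in\{0,\dots,D\}$ be *offsets*, which may depend arbitrarily on $(v,x)$ and on further randomness. For each cell $C$, draw an independent uniform $L_C\in\{1,\dots,M\}$.

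Define the *target profile* $z$ as follows. If $x_i\in S$, then $z_i=x_i$. Otherwise $z_i$ is rung $L_C+o_i$ of the cell $C$ that contains $f(x_i)$.

**Proposition 2.2 (Rounding).** The target profile has these properties.

1. $|z_i-x_i|\le2\gamma$ and $z_i\ge(1-2\gamma)x_i$.
2. $z_j/z_i\ge(1-4\gamma)\,x_j/x_i$ whenever $0<x_j\le x_i$.
3. There is a calibrated $x'\in T^n$ with $\Pr[x'\ne z\mid v,x]\le4n\gamma$.

*Proof.* We have $|f(x)-x|\le\theta$ and $f(x)\ge(1-\theta)x$. Since $0\in S$, inequality (2) gives $|z_i-f(x_i)|\le\gamma f(x_i)$. This proves (1).

For part (2), first suppose $x_i<s_0$. The ratio $f(x)/x$ decreases on the first gap, so $f(x_j)/f(x_i)\ge x_j/x_i$. If instead $x_i\ge s_0$, then $f(x_i)\le(1+\gamma)x_i$, so $f(x_j)/f(x_i)\ge(1-2\gamma)x_j/x_i$. Passing from $f(x)$ to $z$ costs at most another factor $1-2\gamma$.

For part (3), we treat each bidder $i$ in three stages.

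**Stage 1: move away from $S$.** Independently of everything else, declare $i$ *reserved* with probability $\gamma$. If he is not reserved, set $y_i=f(x_i)$.

Let $\overline v$ and $\underline v$ be his largest and smallest possible values. If $x_i$ lies in a gap $(a,b)$, calibration forces $\overline v\ge b$ and $\underline v\le a$. For such a signal $x$, put
$$\kappa(x)=\frac{f(x)-x}{\overline v-f(x)}\ \text{ below the midpoint},\qquad\kappa(x)=\frac{x-f(x)}{f(x)-\underline v}\ \text{ above it}.$$
The numerators are at most $\theta(b-a)/2$ and the denominators are at least $(b-a)/2$. Hence $\kappa\le\theta$.

Let $\nu^+$ be the law of $f(x_i)$ weighted by $(1-\gamma)\kappa(x_i)$ and restricted to signals below the midpoints of their gaps. Define $\nu^-$ likewise for signals above the midpoints. Each measure has mass at most $\theta\le\gamma\xi$.

We can therefore use part of the event $\{\text{reserved},\,v_i=\overline v\}$ to draw $y_i$ from $\nu^+$. We use part of $\{\text{reserved},\,v_i=\underline v\}$ to draw $y_i$ from $\nu^-$. On the rest of the reserved event, set $y_i=v_i$. By the choice of $\kappa$,
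$$\mathbb E[(v_i-y_i)g(y_i)]=(1-\gamma)\,\mathbb E[(x_i-f(x_i))\,g(f(x_i))]+\int(\overline v-t)g\,d\nu^++\int(\underline v-t)g\,d\nu^-=0.$$
So $y_i$ is calibrated, and it lies in $S$ or in a cell.

**Stage 2: use the ladder.** Set $z_i'=y_i$ if $y_i\in S$. Otherwise let $z'_i$ be rung $L_C+o_i$ of the cell $C$ containing $y_i$. Thus $z'_i=z_i$ unless $i$ is reserved.

Condition on $(v,x,y,o)$ with $y_i\in C$. Each middle rung of $C$ has probability exactly $1/M$, whatever the offset. The other rungs have total probability $D/M=\gamma$.

**Stage 3: thin.** Apply Lemma 2.1 to $z'_i$ and call the result $x'_i$. At points of $S$ we have $A=B$. At a middle rung $t\in C$, calibration of $y_i$ and the fact that $v_i\in S$ give
$$M|A-B|=\big|\mathbb E[(y_i-t)\mathbf 1\{y_i\in C\}]\big|\le|C|\Pr[y_i\in C],$$
$$M(A+B)=\mathbb E[|v_i-t|\,\mathbf 1\{y_i\in C\}]\ge\operatorname{dist}(C,S)\Pr[y_i\in C].$$
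By inequality (2), the replacement probability at $t$ is at most $2\gamma$.

So $x_i'\ne z_i$ only if $i$ is reserved, lands outside the middle rungs, or is replaced at a middle rung. Given $(v,x)$, these events have total probability at most $4\gamma$. A union bound over bidders finishes the proof. ∎

**Corollary 2.3 (The grid is nearly lossless).** Take $D=n$. In each of the four formats, every calibrated $x$ has a calibrated counterpart $x'\in T^n$ with $\mathrm{Rev}(x')\ge(1-8n\gamma)\mathrm{Rev}(x)$.

*Proof.* Use the offsets $o_i=|\{j:x_j<x_i\}|$. Then $z$ ranks the bidders exactly as $x$ does, ties included, so the allocation is unchanged. Every payment is a nonnegative combination of lower bids, or of ratios of lower bids to the payer's bid. By parts (1) and (2), each payment under $z$ is at least $1-4\gamma$ times the payment under $x$. Part (3) holds conditionally on $(v,x)$, so it costs at most a further factor $1-4n\gamma$. ∎

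### 2.4 Breaking Ties by Value

The same ladder can break ties, provided the tied bidders are unsure of their values. The prior is arbitrary in this subsection. Call bidder $i$ *uncertain at $t$* if $\Pr[x_i=t,\,v_i\ne t]>0$.

**Lemma 2.4 (Tie-breaking).** Let $x$ be calibrated and take finitely many values. Suppose that, for each $t$, either all or none of the bidders who can receive $t$ are uncertain at $t$. For every $\varepsilon>0$ there is a calibrated $x'$ such that, with probability at least $1-\varepsilon$:

- $\|x'-x\|_\infty\le\varepsilon$;
- $x'_i>x'_j$ whenever $x_i\ge x_j$ and $v_i>v_j$.

If $(v,x)$ is exchangeable, so is $(v,x')$.

*Proof.* Leave unchanged every level at which nobody is uncertain. Bidders tied at such a level have equal values.

Any other level $t$ lies in $(0,1)$. Place $M+n$ rungs in $(t-\eta,t+\eta)$, where $M=n/\gamma$. Send bidder $i$ to rung $L+|\{j:v_j<v_i\}|$, with $L$ uniform on $\{1,\dots,M\}$.

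At a middle rung $t'$ we have $MA=\mathbb E[(v_i-t')^+\mathbf 1\{x_i=t\}]$ and $MB=\mathbb E[(t'-v_i)^+\mathbf 1\{x_i=t\}]$. As $\eta\to0$, both tend to the same positive number. So for small $\eta$ we have $|A-B|\le\gamma(A+B)$, and the ladders of different levels do not overlap. Thinning then changes some signal with probability at most $3n\gamma$. The construction treats all bidders alike. ∎

## 3 Solving the Seller's Problem on the Grid

There are $|T|^n$ bid profiles on the grid, but the auction reads only the top of each.

The *pattern* $p$ of a profile lists its distinct bids $t_1>\dots>t_q$ down to $t_q=x_{(k+1)}$, with their multiplicities $n_1,\dots,n_q$. Since $q\le k+1$, there are at most $(n|T|+1)^{k+1}$ patterns. Let $T_p$ consist of $t_1,\dots,t_q$ and all grid points below $t_q$.

The pattern determines all prices. It also determines the probability that a bidder with bid $t$ gets each slot. His expected payment is therefore an easily computed number $c(v,p,i,t)$.

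*Proof of Theorem 1.2.* Take $D=n$ and $\gamma=1/\lceil8n/\varepsilon\rceil$, with $\varepsilon\le1$. The grid has polynomial size and bit length. Consider nonnegative variables $\pi(v,p)$ and $y(v,p,i,t)$, for $t\in T_p$, and the program
$$\begin{aligned}
\max\quad&\sum_{v,p,i,t}c(v,p,i,t)\,y(v,p,i,t)&&(\mathcal P_T)\\
\text{s.t.}\quad&\textstyle\sum_p\pi(v,p)=F(v)&&\text{for all }v,\\
&\textstyle\sum_ty(v,p,i,t)=\pi(v,p)&&\text{for all }v,p,i,\\
&\textstyle\sum_iy(v,p,i,t_g)=n_g\,\pi(v,p)&&\text{for all }v,p,g,\\
&\textstyle\sum_{v,p}(v_i-t)\,y(v,p,i,t)=0&&\text{for all }i,t.
\end{aligned}$$

A calibrated signaling on $T$ gives a feasible solution of the same value. Take $\pi(v,p)$ to be the probability of profile $v$ and pattern $p$, and $y(v,p,i,t)$ the probability that in addition $x_i=t$.

Conversely, take a feasible solution and a pair with $\pi(v,p)>0$. The array $y(v,p,\cdot,\cdot)/\pi(v,p)$ lies in a polytope defined by bipartite degree constraints. These are totally unimodular, so its vertices are exactly the bid profiles with pattern $p$. The array can be written in polynomial time as a convex combination of vertices (Grötschel, Lovász and Schrijver, 1988). The resulting signaling has revenue equal to the objective, and the last constraint says that it is calibrated.

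By Corollary 2.3, the value of $(\mathcal P_T)$ is at least $(1-\varepsilon)\mathrm{OPT}$. ∎

## 4 Solving the Symmetric Case

In this section $F$ is exchangeable and payment is per impression. We prove the first two parts of Theorem 1.4.

For every $\lambda\in\Lambda$ and all $v,x$, the rearrangement inequality gives
$$R(x)+\sum_i\lambda(x_i)(v_i-x_i)\le H_\lambda(v),\tag{3}$$
because $\lambda$ is nondecreasing. The function $H_\lambda$ is nonnegative and Lipschitz. If $x$ is calibrated, the sum in (3) has mean zero, so $\mathrm{OPT}\le\mathbb EH_\lambda$. It remains to show that this bound is attained.

### 4.1 Two Isotonic Regressions

Let $\tau$ be a random variable with finitely many values, and let $Z$ be bounded. The *isotonic regression* $\hat Z$ of $Z$ on $\tau$ is the $L^2$ projection of $Z$ onto the convex cone of nondecreasing functions of $\tau$. It has two standard properties (Barlow et al., 1972):

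- **(a)** $\mathbb E[Zg]\le\mathbb E[\hat Zg]$ for every $g$ in the cone.
- **(b)** $\mathbb E[Z\mid\hat Z]=\hat Z$.

Property (a) holds for projection onto any convex cone. Property (b) holds because adding a small multiple of any function of $\hat Z$ keeps $\hat Z$ in the cone.

Let $G_m=\{0,1/m,\dots,1\}$. A *plan* $\sigma$ is a joint law of the sorted profile $(v_{(j)})$, distributed as under $F$, and a nonincreasing vector $(t_j)\in G_m^n$. A plan need not be calibrated. Put
$$\mathcal L(\sigma,\lambda)=\mathbb E\sum_j\big[w_jt_j+\lambda(t_j)(v_{(j)}-t_j)\big].$$

**Lemma 4.1 (From plans to signalings).** For every plan $\sigma$ there are $\lambda\in\Lambda$ and a calibrated $x$ with $\mathrm{Rev}(x)\ge\mathcal L(\sigma,\lambda)$. Moreover, $x$ takes finitely many values and is order-preserving, and $(v,x)$ is exchangeable.

*Proof.* Draw $J$ uniformly from $\{1,\dots,n\}$, and set $\tau=t_J$, $\omega=w_J$ and $\nu=v_{(J)}$. Let $\hat\omega=\lambda(\tau)$ be the isotonic regression of $\omega$ on $\tau$.

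By (b), $\hat\omega\ge0$, and its largest value is $\mathbb E[\omega\mid\tau\ge c]$ for some $c$. The set $\{j:t_j\ge c\}$ is always an initial segment of ranks, so this value is at most $\bar w$. Hence $\lambda$ extends to a member of $\Lambda$.

Let $\hat\nu$ be the isotonic regression of $\nu$ on $\hat\omega$. Then
$$\frac1n\mathcal L(\sigma,\lambda)=\mathbb E[\omega\tau]-\mathbb E[\hat\omega\tau]+\mathbb E[\hat\omega\nu]\ \le\ \mathbb E[\hat\omega\nu]\ \le\ \mathbb E[\hat\omega\hat\nu]=\mathbb E[\omega\hat\nu].$$
The two inequalities are (a) for the first and second regressions. The last equality is (b) for the first, since $\hat\nu$ is a function of $\hat\omega$.

Write $\hat\nu=g(\tau)$, with $g$ nondecreasing. Rank the bidders by value, breaking ties uniformly, and send $g(t_j)$ to the bidder of rank $j$. By exchangeability, each pair $(v_i,x_i)$ has the law of $(\nu,\hat\nu)$. So $x$ is calibrated, by (b) for the second regression. The signals $g(t_j)$ are sorted, so $x$ is order-preserving and $\mathrm{Rev}(x)=n\,\mathbb E[\omega\hat\nu]$. ∎

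### 4.2 Strong Duality

*Proof of Theorem 1.4, parts 1 and 2.* Let $V\le\mathrm{OPT}$ be the supremum of revenue over signalings of the kind produced by Lemma 4.1.

The function $\mathcal L$ is affine in each argument, and the restrictions of $\Lambda$ to $G_m$ form a polytope. The minimax theorem (Sion, 1958) and Lemma 4.1 give a multiplier $\lambda_m$ with
$$\sup_\sigma\mathcal L(\sigma,\lambda_m)=\sup_\sigma\min_\lambda\mathcal L(\sigma,\lambda)\le V.$$

Extend it from the grid by $\lambda_m(t)=\lambda_m(\lfloor mt\rfloor/m)$. In the definition of $H_{\lambda_m}$, round each $t_j$ down to $G_m$. This keeps the order, does not decrease $\lambda_m(t_j)(v_{(j)}-t_j)$, and lowers $\sum_jw_jt_j$ by at most $1/m$. Hence $\mathbb EH_{\lambda_m}\le V+1/m$.

By Helly's selection theorem, a subsequence of $(\lambda_m)$ converges pointwise to some $\lambda\in\Lambda$. Along it $H_\lambda\le\liminf H_{\lambda_m}$, so Fatou's lemma gives $\mathbb EH_\lambda\le V$. With (3), we obtain
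$$V=\mathrm{OPT}=\mathbb EH_\lambda.$$

Now take order-preserving calibrated signalings whose revenues tend to $V$, and pass to a weak limit of the laws of $(v,x)$. The equations $\mathbb E[(v_i-x_i)g(x_i)]=0$ for continuous $g$ pass to the limit. So do the revenue and the closed conditions $(v_i-v_j)(x_i-x_j)\ge0$. This proves part 1.

For part 2, the expected slack in (3) for a calibrated $x$ is $\mathbb EH_\lambda-\mathrm{Rev}(x)$. It is zero exactly when $x$ and $\lambda$ are both optimal. ∎

To obtain formula (1), note that dropping the order constraints on $t_3,\dots,t_n$ can only increase $H_\lambda$. The reverse inequality is (3), because any profile containing two bids $s\ge t$ has price at least $t$.

### 4.3 The Solution of Example 1.5

Let $c=2/(4+\pi)$ and $Q(p)=1-4p+8p^2$. For $p\in[0,1/2]$, define
$$a(p)=\int_0^p\frac{8cq}{Q(q)^2}\,dq,\qquad b(p)=a(p)+\frac c{Q(p)},\qquad t(p)=a(p)+\frac{(1-2p)c}{Q(p)}.$$
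Then $b'=4c(1-2p)/Q^2$ and $t'=2c/Q$. The functions $a$, $b$ and $t$ increase over the ranges $[0,1-c]$, $[c,1]$ and $[c,1-c]$, respectively.

Let $u$ be the common value, and choose a random pair of bidders.

- The pair receives $t(a^{-1}(u))$ if $u\le1-c$, and $u$ otherwise.
- The other two receive $t(b^{-1}(u))$ if $u\ge c$, and $u$ otherwise.

This is calibrated because $a'\cdot(a-t)+b'\cdot(b-t)=0$.

Set $\lambda(t(p))=p$, with $\lambda=0$ below $c$ and $\lambda=1/2$ above $1-c$. The derivative of $p\,(u-t(p))$ is $u-b(p)$. So $s\mapsto\lambda(s)(u-s)$ is unimodal, and the signal of the other two bidders maximizes it.

In the first term of (1), raising $t$ is profitable until it reaches that maximizer. From there on, $s=t$ is best. The derivative of $t(p)+2p\,(u-t(p))$ is $2(u-a(p))$, so the pair's signal is also a maximizer. Part 2 of Theorem 1.4 now gives optimality. Substituting $z=4p-1$,
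$$\mathrm{OPT}=\frac12+\int_0^{1/2}(t-a)\,a'\,dp=\frac12+2c^2\int_{-1}^1\frac{1-z^2}{(1+z^2)^3}\,dz=\frac12+\frac1{4+\pi}.$$

## 5 Calibrated Signaling with IR and Equilibrium Conditions

### 5.1 Symmetric Priors

*Proof of Theorem 1.4, part 3.* Summing the IR constraints shows that $\mathrm{OPT}_{\rm IR}\le\mathrm{Wel}$. Also $\mathrm{OPT}_{\rm IR}\le\mathrm{OPT}$.

For the converse, Section 4.2 provides an exchangeable, order-preserving calibrated $x$ with finitely many values and revenue at least $\mathrm{OPT}-\varepsilon$. Exchangeability gives the hypothesis of Lemma 2.4. The resulting $x'$ has revenue at least $\mathrm{OPT}-3\varepsilon$ and welfare at least $\mathrm{Wel}-\varepsilon$.

All bidders have the same utility under $x'$. If it is nonnegative, we are done. Otherwise mix $x'$ with full revelation, which is efficient and gives nonnegative utility, until the common utility is zero. The mixture is IR. Its revenue equals its welfare, which is at least $\mathrm{Wel}-\varepsilon$. ∎

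### 5.2 Arbitrary Priors

The offsets of Corollary 2.3 can give a strategic bidder new ways to exploit the ranking. We use random offsets instead. Take $D=1/\gamma$, draw $J$ uniformly from $\{1,\dots,D\}$, and set
$$o_i=J\cdot\mathbf 1\{x_i=x_{(1)}\}.\tag{4}$$
The target profile $z$ then has the same set of highest bidders as $x$.

**Lemma 5.1 (Rounding keeps incentives).** In the second-price auction, let $x'$ come from Proposition 2.2 with the offsets (4). Then $\mathrm{Rev}(x')\ge(1-8n\gamma)\mathrm{Rev}(x)$, and each $U_i$ changes by at most $9n\gamma$. If $x$ is an equilibrium, each bidder's regret under $x'$ is at most $20n\gamma$.

The proof is in Appendix A.

*Proof of Theorem 1.6.* Take $\gamma=1/\lceil20n^2/\varepsilon\rceil$ and consider $(\mathcal P_T)$ on the corresponding grid. The pattern and a bidder's own bid determine his highest competing bid and its multiplicity. So $U_i$ is linear in the variables $y$. So is the gain $g_i(t,b)$ that bidder $i$ obtains by bidding $b$ whenever he is told $t$.

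For IR, add variables $e_i\ge\max\{0,-U_i\}$ and require $\sum_ie_i\le\varepsilon$. For equilibrium, add variables $e_{it}\ge g_i(t,b)$ and require $\sum_{i,t}e_{it}\le\varepsilon$. It suffices to let $b$ range over $T$, one point between each two consecutive grid points, and one point above 1.

By Lemma 5.1, every IR or equilibrium calibrated signaling yields a feasible solution of the corresponding program with at least $1-\varepsilon$ times its revenue. We solve and decompose as in Section 3. ∎

**Exact IR.** Suppose that $\Delta=\min_i\mathbb E[(v_i-\max_{j\ne i}v_j)^+]$ is positive. Apply Theorem 1.6 with tolerance $\varepsilon\Delta$, and mix in full revelation with probability $\varepsilon$. The result is exactly IR and earns at least $(1-\varepsilon)^2\mathrm{OPT}_{\rm IR}$. The running time is now also polynomial in $1/\Delta$.

## 6 Calibrated Signaling from Samples

*Proof of Theorem 1.7.* Insert the current profile at a uniformly random position among the samples. Run Theorem 1.2 on the empirical distribution $\hat F$ of the $K$ profiles, and use its output to signal on the current one.

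Given the list, the current profile has law $\hat F$. So the signaling is calibrated conditionally on the list, and hence unconditionally. Its revenue is at least $\mathbb E\,\mathrm{OPT}(\hat F)-\varepsilon$. It remains to show that $\mathbb E\,\mathrm{OPT}(\hat F)\ge\mathrm{OPT}-O(\varepsilon)$, and then to rescale $\varepsilon$.

**Payment per impression.** Attach to each of the $K$ profiles a draw from an $\varepsilon$-optimal signaling for $F$. Split $[0,1]$ into $m=\lceil1/\varepsilon\rceil$ equal intervals. Replace each signal of bidder $i$ by the average of $v_i$ over the profiles where his signal lies in the same interval. This is calibrated for $\hat F$.

The signal moves by at most $1/m$ plus the absolute average of $v_i-x_i$ over those profiles. For an interval $I$, the variable $(v_i-x_i)\mathbf 1\{x_i\in I\}$ has mean zero and variance at most $\Pr[x_i\in I]$. So the second term, averaged over the list, has expectation at most
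$$\sum_I\sqrt{\Pr[x_i\in I]/K}\le\sqrt{m/K}.$$
Revenue is 1-Lipschitz in the maximum norm. The loss is therefore at most $1/m+n\sqrt{m/K}=O(\varepsilon)$.

**Payment per click.** Corollary 2.3 gives an $\varepsilon$-optimal calibrated signaling on a grid $T$. Both $|S|\le n/\xi+2$ and $|T|$ are polynomial in $n,B,1/\xi,1/\varepsilon$. Attach draws from this signaling to the list. Let $q_i$ and $\hat q_i$ be the true and empirical laws of $(v_i,x_i)$.

Put $\delta=\varepsilon/n$, and suppose $K\ge2\xi^{-1}\delta^{-2}\ln(n/(\xi\varepsilon))$. By a Chernoff bound, with probability at least $1-\varepsilon$, every value of every bidder has empirical frequency at least $1-\delta$ times its probability.

On that event, add mass at pairs $(a,a)$ to $(1-\delta)q_i$ until its value marginal is the empirical one. The resulting law $q_i'$ is calibrated and is within total variation distance $\delta$ of $q_i$. Since $\hat q_i$ and $q_i'$ have the same value marginal, we can turn one into the other by changing $x_i$ alone, with probability at most $\delta+d_{\rm TV}(\hat q_i,q_i)$.

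Finally, $\mathbb E\,d_{\rm TV}(\hat q_i,q_i)\le\sqrt{|S||T|/K}$. The total loss is $O(\varepsilon)$ once also $K\ge n^2|S||T|/\varepsilon^2$. ∎

The dependence on $\xi$ is necessary. A procedure that is calibrated for all priors earns at most $1/2$ on the first prior of Example 1.3. If it sees $K$ profiles, it therefore earns at most $1/2+K\eta$ on the second, where $\mathrm{OPT}=3/4$ and $\xi=\eta/2$.

## A Missing Proofs in Section 5

*Proof of Lemma 5.1.* Under $z$ the winner has the same distribution as under $x$. The price moves by at most $2\gamma$ and is at least $1-2\gamma$ times the old price. Utilities lie in $[-1,1]$, so passing from $z$ to $x'$ changes the expected utility of any strategy by at most $8n\gamma$. This proves the first two claims.

Now let $x$ be an equilibrium. Fix a bidder $i$ and a deviation $\beta$, and put $h=\max_{j\ne i}x_j$.

A *threshold rule* wins exactly when $h<c$, or exactly when $h\le c$, where $c>0$ in the first case and $c$ may depend on $x_i$. Such a rule is a limit of ordinary bids. By dominated convergence, no mixture of bids and threshold rules that depends only on $x_i$ earns more than $U_i(x)$.

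We construct such a mixture whose probability of winning, given $(v,x)$, is within $3\gamma$ of the probability that $\beta(z_i)$ wins against $z_{-i}$.

If $x_i\in S$, then $z_i=x_i$. Otherwise let $C$ be the cell of $f(x_i)$. Each middle rung $\ell$ of $C$ equals $z_i$ with probability $1/M$, independently of $(v,x)$, of $J$, and of the shifts of the other cells. The remaining rungs have total probability $\gamma$. The bidder can thus simulate $z_i$ from $x_i$, at an error of $\gamma$. Fix the simulated signal and let $b=\beta(z_i)$. There are three cases.

**Case 1: $b$ lies in no cell.** Then $b$ compares with each $z_j$ as it does with $f(x_j)$. If $b\in S$, the bid $b$ has the same outcome against $x_{-i}$. Otherwise a threshold rule has the same outcome.

**Case 2: $b$ lies in a cell $C'$ that does not contain $f(x_i)$.** The bid wins if $f(h)$ is below $C'$ and loses if $f(h)$ is above it. If $f(h)\in C'$, the highest competing bid is rung $L_{C'}$ or rung $L_{C'}+J$. Its law is within total variation distance $\gamma$ of the uniform law on the first $M$ rungs.

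Let $p$ be the fraction of these rungs that lie below $b$. Allowing for a tie, $b$ wins with probability within $2\gamma$ of $p$. We imitate it by the threshold rule just above $f^{-1}(C')$ with probability $p$, and by the one just below otherwise.

**Case 3: $b\in C$.** Again the outcome is fixed unless $f(h)\in C$. In that event, by (4), the highest competing bid is rung $\ell-J$, $\ell$ or $\ell+J$, according as $h<x_i$, $h=x_i$ or $h>x_i$.

If $b=z_i$, the outcome is that of bidding $x_i$ against $x_{-i}$.

If $b>z_i$, the bid wins whenever $h\le x_i$. Let $p$ be the probability that rung $\ell+J$ lies below $b$. When $h>x_i$ and $f(h)\in C$, the bid wins with probability within $1/D=\gamma$ of $p$. We imitate it by the threshold rule just above $f^{-1}(C)$ with probability $p$, and by the one just above $x_i$ otherwise. The case $b<z_i$ is symmetric.

This completes the construction. Replacing the price under $z$ by $h$ costs at most $2\gamma$. So under $z$ the deviation earns at most
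$$U_i(x)+5\gamma\le U_i(z)+7\gamma.$$
The regret under $x'$ is therefore at most $7\gamma+16n\gamma\le20n\gamma$. ∎

## B Missing Proof of Theorem 1.8

We may assume that $\rho$ and $1/\varepsilon$ are integers, and it suffices to obtain error $O(\varepsilon)$. Write $R(r,x)=\mathbb E_u[r_WY_{(2)}/x_W]$. The quantity inside the expectation lies in $[0,1]$.

**Step 1: restrict to the grid.** Apply Proposition 2.2 to $r$, with $D=1$ and zero offsets. All signals are at least $s_0$, so $z_i/x_i\in[1-2\gamma,1+3\gamma]$.

The order of $Y_i$ and $Y_j$ can change only if $u_i$ is within a factor $1+O(\gamma)$ of $u_jx_j/x_i$. This has probability $O(\rho\gamma)$. If no order changes, the payment changes by a factor $1\pm O(\gamma)$. With $\gamma=\Theta(\varepsilon/(n^2\rho))$, restricting signals to $T$ therefore loses $O(\varepsilon)$. We drop 0 from $T$, since it is never sent.

**Step 2: simplify the revenue.** For thresholds $0=\tau_0<\dots<\tau_d$, define
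$$R_\tau(r,x)=\sum_{l=1}^d\sum_i\frac{r_i}{x_i}\,\tau_{l-1}\Pr[Y_i\ge\tau_l]\,\Pr\Big[\tau_{l-1}\le\max_{j\ne i}Y_j<\tau_l\Big].$$
This counts revenue only when a threshold separates the top two scores, and it rounds the second score down. Hence $R_\tau\le R$.

Let $\delta=\varepsilon^3/(n\rho^2)$. Consider all lists with $d\le2\rho/\varepsilon^2$ whose entries are multiples of $\delta X$ in $[0,X]$, for some $X\in T$. There are polynomially many. Let $\tilde R$ be the maximum of $R_\tau$ over these lists. We claim that $\tilde R\ge R-5\varepsilon$.

Given $x$, take $X=\max_ix_i$ and $y_0=\varepsilon X/\rho$. The distribution function $\Phi$ of $Y_{(1)}$ satisfies $\Phi(y_0)\le\varepsilon$. On $[y_0,X]$ it has Lipschitz constant at most $n\rho/y_0$, so it grows by at most $\varepsilon^2$ over a step of length $\delta X$.

Start with all multiples of $\varepsilon^2X/\rho$ as thresholds. By adding at most $\varepsilon^{-2}$ more, we can ensure that $\Phi(b)-\Phi(a)\le2\varepsilon^2$ for any consecutive thresholds $y_0\le a<b$.

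Given that all scores are below $b$, they remain independent. The chance that two of them reach $a$ is then at most the square of the chance that at least one does. So the top two scores both lie in $[a,b)$ with probability at most
$$\frac{(\Phi(b)-\Phi(a))^2}{\Phi(b)}.$$
Intervals above $y_0$ with $\Phi(b)\le\varepsilon$ contribute at most $\varepsilon$ in total, and the others at most $2\varepsilon$. Finally, when $Y_{(1)}\ge y_0$ we have $x_W\ge y_0$, so rounding the second score down loses at most $\varepsilon$. This proves the claim.

**Step 3: optimize one impression.** Given $r$ and arbitrary rational functions $g_i$ on $T$, we maximize $\tilde R(r,x)+\sum_ig_i(x_i)$ over $T^n$ to within $8\varepsilon$. It suffices to treat each list $\tau$ separately.

For each $l$ and each $l'\in\{l-1,l\}$, put
$$a_j=\Pr[Y_j<\tau_{l'}],\qquad b_j=\frac{r_j}{x_j}\tau_{l-1}\Pr[Y_j\ge\tau_l],\qquad N_{l,l'}=\sum_ib_i\prod_{j\ne i}a_j.$$
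Then $R_\tau=\sum_l(N_{l,l}-N_{l,l-1})$. Since $\Pr[Y_j\ge\tau_l]=0$ unless $\tau_l\le x_j$, we have $a_j+b_j\le1$.

Each $N_{l,l'}$ is computed bidder by bidder, starting from $(Q,N)=(1,0)$, by
$$(Q,N)\mapsto(Qa_j,\ Na_j+Qb_j).$$
This map does not increase $\ell_1$ norms. Round all $4d$ coordinates down to multiples of $\varepsilon/(dn)$ after each bidder. The resulting error in $R_\tau$ is at most $4\varepsilon$.

There are $(dn/\varepsilon+1)^{4d}$ rounded states. A dynamic program stores the largest partial sum of the $g_i$ for each state, and so finds the required $x$ in polynomial time.

**Step 4: solve the linear program.** Maximizing $\mathbb E\tilde R$ over calibrated signalings on $T$ is a linear program. Its dual minimizes $\sum_rF(r)h(r)$ subject to
$$h(r)\ge\tilde R(r,x)+\sum_i\lambda_i(x_i)(r_i-x_i)\qquad\text{for all }r\text{ and }x\in T^n.$$
For each $V\in\{0,\varepsilon,\dots,1\}$, add the constraint $\sum_rF(r)h(r)\le V$ and run the ellipsoid method (Grötschel, Lovász and Schrijver, 1988), using Step 3 to look for violated constraints.

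If a point is accepted, then $(h+8\varepsilon,\lambda)$ is dual feasible, so the optimum is at most $V+8\varepsilon$. Otherwise the method generates polynomially many constraints that are jointly infeasible. By duality, the primal restricted to the corresponding pairs $(r,x)$ has value above $V$, and we solve it exactly.

Output the best signaling found, or full revelation if none is found. It is calibrated, and since $R\ge\tilde R$, its revenue is at least $\mathrm{OPT}-O(\varepsilon)$. ∎
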